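\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The Convolution Norms of Some Large Sets\\ in Non-Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that if $G$ is a non-amenable discrete group and $1<p<\infty$,
$p\ne2$, then $G$ has subsets of every finite size whose convolution norm on
$\ell^p(G)$ is within a constant factor of the trivial lower bound. In
particular, there are $c>0$ and sets $S$ of every finite size such that
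$|SA|\ge c|S||A|$ for all finite $A\subseteq G$. This comes from an amplification
theorem which also turns any family of finite expanders into one with vertex
expansion of the optimal order. On the other hand, a non-amenable group need not
contain an infinite Leinert set.
\end{abstract}

\section*{Introduction}

It is not known to what extent the convolution estimates that hold in free groups
persist in all non-amenable groups. For a finitely supported function $f$ on a
discrete group $G$, let $\lambda_p(f)$ be left convolution by $f$ on $\ell^p(G)$.
If $S\subseteq G$ has $N$ elements and $1/p+1/q=1$, then
\[
N^{\max\{1/p,\,1/q\}}\le\|\lambda_p(1_S)\|\le N .
\]
The lower bound is obtained by applying the operator and its adjoint to a point
mass. The upper bound is always attained when $G$ is amenable. By a theorem of
Leinert \cite{Le} and interpolation, the lower bound is attained up to a constant
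factor when $S$ is part of a free basis. The problem is whether every non-amenable
group, with or without free subgroups, has arbitrarily large sets for which the
lower bound gives the right order.

Kesten \cite{Ke} proved that a non-amenable group has a set with
$\|\lambda_2(1_S)\|<N$. Thom \cite{Th} found arbitrarily large sets with
$\|\lambda_2(1_S)\|\le N^{1-\e}$, where $\e>0$ depends on $G$, and the best
exponent was studied in \cite{GGMT}. The operator amplification theorem of
Jeronimo, Mittal, Roy and Wigderson \cite{JMRW}, which extends work of Ta-Shma
\cite{TS}, gives the bound $N^{1/2+o(1)}$ for families of $N$ words. It follows
that one can achieve the norm $N^{1/p+o(1)}$ for $p<2$, and the vertex expansion
$|SA|\ge N^{1-o(1)}|A|$. The problem of removing the term $o(1)$ is raised in
\cite{JMRW}, in connection with the question of Breuillard and Lubotzky \cite{BL}
on nearly Ramanujan Cayley graphs of finite simple groups.

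Our main result (Theorem \ref{main}) removes this term for every $p\ne2$, and for
vertex expansion. Every non-amenable group has sets $S$ of each size $N$ with
\[
\|\lambda_p(1_S)\|\le C\,N^{\max\{1/p,\,1/q\}},
\]
where $C$ depends only on $G$ and $p$ (Corollary \ref{groups}). The same words work
in all actions with a given spectral gap, finite or infinite, and they satisfy
\[
|SA|\ge c\min\{N|A|,|\Omega|\}
\]
for all finite subsets $A$ of the set $\Omega$ acted upon (Corollary
\ref{vertex}). Up to the value of $c$, this is best possible, and it is what
Tanner's inequality \cite{Ta} gives for a Ramanujan graph. It holds in particular
in all non-abelian finite simple groups, with an absolute constant. We do not
obtain the case $p=2$, which is the one asked about in \cite{JMRW}.

Leinert's theorem bounds the norm of every function supported on a free set, and
not just that of the constant function. We show that this stronger property fails
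in general, also for $p=2$. There is an infinite group with property (T) in which
the Leinert constant of a finite set $S$ is always at least
$c(\log|S|)^{1/2-\e}$ (Theorem \ref{noleinert}).

The proof of Theorem \ref{main} appends to each word a tag which records, almost
without ambiguity, which word was used. Tags require new random choices, and these
are recorded in turn by much shorter tags. The idea of recycling unused randomness
in this way is due to Raz and Reingold \cite{RR}, and it underlies the zig-zag
product \cite{RVW} and the lossless expanders of \cite{CRVW}. The latter two
constructions enlarge the vertex set so as to store that randomness. Here the
vertex set is given, and everything has to be stored by the action itself.

Section \ref{special} displays the required estimate in a free group, where it is
elementary. Section \ref{prelim} collects three tools, and Section \ref{mainsec}
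contains the proof of the main result. Section \ref{leinert} deals with Leinert
sets, and Section \ref{other} with entropy and with the limits of the method.
Unless otherwise stated, $1<p<2$ and $q=p/(p-1)$. Logarithms are to base $2$.

\section{The case of a free group}
\label{special}

The following is a variant of the usual proof of Leinert's inequality (cf.\
\cite{HP}). Write $\lambda(a)$ for left translation by $a$.

\begin{proposition}
\label{free}
Let $G$ be a free group, let $M$ and $Y$ be finite sets with
$|M|^{1/q}\le|Y|^{1/p-1/q}$, and let $w$ be an injection of $M\times Y$ into a basis
of $G$. Then, for all $f_m\in\ell^p(G)$,
\[
\Big\|\sum_{m\in M}\sum_{y\in Y}\lambda(w(m,y))f_m\Big\|_p
\le2|Y|^{1/p}\Big(\sum_{m\in M}\|f_m\|_p^p\Big)^{1/p}.
\]
\end{proposition}

\begin{proof}
Assume that $\sum_m\|f_m\|_p^p=1$. Let $R_a$ be multiplication by the indicator of
the reduced words beginning with $a$. Then
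$\lambda(a)=R_a\lambda(a)+\lambda(a)R_{a^{-1}}$ for each basis element $a$. The terms
of the first kind have disjoint supports, so their sum has norm at most $|Y|^{1/p}$.
By H\"older's inequality, the terms of the second kind contribute at most
\[
(|M||Y|)^{1/q}\Big(\sum_{m,y}\|R_{w(m,y)^{-1}}f_m\|_p^p\Big)^{1/p}
\le(|M||Y|)^{1/q}\le|Y|^{1/p}. \qedhere
\]
\end{proof}

The point is that the constant does not depend on $M$. We shall prove an estimate
of the same form using only a spectral gap.

\section{Preliminaries}
\label{prelim}

\subsection{Expanding systems}

Fix a finite alphabet $T$ and a number $\rho\in(0,1)$. A {\em word} is an element
of the free monoid $T^*$. Suppose that each $t\in T$ acts as a permutation of a
non-empty set $\Omega$. Then words act on functions by
$(\pi(s)f)(\omega)=f(s^{-1}\omega)$. If $\Omega$ is finite, let $P$ be the operator
which replaces a function by its mean, and put $\delta=|\Omega|^{-1/q}$. If $\Omega$
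is infinite, put $P=0$ and $\delta=0$. In both cases $\|Pf\|_p\le\delta\|f\|_1$. We
call $\Omega$ an {\em expanding system} if
\[
\Big\|\frac1{|T|}\sum_{t\in T}\pi(t)-P\Big\|_{2\to2}\le\rho .
\]
All constants below may depend on $T$, $\rho$ and $p$, but not on the system.

We use the operator amplification theorem in the following form.

\begin{theorem}[Jeronimo--Mittal--Roy--Wigderson \cite{JMRW}]
\label{jmrw}
For each $\beta>0$ there is a constant $C$ with the following property. For every
$\e\in(0,1)$ there is a non-empty family $(g_a)_{a\in\Sigma}$ of at most
$C\e^{-2-\beta}$ words, each of length at most $C\log(2/\e)$, such that
\[
\Big\|\frac1{|T|}\sum_{t\in T}\sigma(t)\Big\|\le\rho
\quad\Longrightarrow\quad
\Big\|\frac1{|\Sigma|}\sum_{a\in\Sigma}\sigma(g_a)\Big\|\le\e
\]
for every representation $\sigma$ of $T^*$ by contractions on a finite dimensional
Hilbert space.
\end{theorem}

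The restriction on the dimension can be dropped: compress the operators $\sigma(t)$
to finite dimensional subspaces and pass to the strong limit.

\begin{lemma}
\label{letters}
There are constants $\alpha<1/p$ and $C$ with the following property. For every
integer $D\ge2$ there is a non-empty family $(g_a)_{a\in\Sigma}$ of words of length
at most $C\log D$, with $|\Sigma|^{1/q}\le CD^\alpha$, such that
\[
\Big\|\frac D{|\Sigma|}\sum_{a\in\Sigma}\pi(g_a)F\Big\|_p
\le\frac18D^{1/p}\|F\|_p+\delta D\|F\|_1
\]
for every expanding system $\Omega$ and every $F\in\ell^1(\Omega)$.
\end{lemma}

\begin{proof}
Since $q>p$, we can choose $\beta>0$ so that $\alpha=(2+\beta)/(2q)$ is less than
$1/p$. Apply Theorem \ref{jmrw} with $\e=16^{-q/2}D^{-1/2}$. This gives the bounds
on $|\Sigma|$ and on the lengths. Restricting $\pi$ to the range of $1-P$, we see
that the operator $|\Sigma|^{-1}\sum_a\pi(g_a)-P$ has norm at most $\e$ on
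$\ell^2(\Omega)$. Its norm on $\ell^1(\Omega)$ is at most $2$. By the Riesz--Thorin
theorem, its norm on $\ell^p(\Omega)$ is at most $2\e^{2/q}=D^{-1/q}/8$. The
estimate follows on multiplying by $D$.
\end{proof}

\subsection{Sampling and hashing}

The next lemma is a version of the standard fact that a random map is a good
sampler (see \cite{Zu}). Write $[D]=\{1,\dots,D\}$ and $x_+=\max\{x,0\}$.

\begin{lemma}
\label{sampler}
Let $l,D\ge1$ be integers, and let $I$ and $\Sigma$ be non-empty finite sets with
$|I|\le2^l$. There is a map $\Phi:I\times[D]\to\Sigma$ such that, for every
$u:I\to[0,\infty)$, the function $\psi(a)=\sum_{\Phi(i,d)=a}u(i)$ satisfies
\[
\sum_{a\in\Sigma}\Big(\psi(a)-\frac{2D}{|\Sigma|}\|u\|_1\Big)_+
\le l\|u\|_1+3|\Sigma|\,\|u\|_\infty .
\]
\end{lemma}

\begin{proof}
Choose the values of $\Phi$ independently and uniformly. For $U\subseteq I$ and
$B\subseteq\Sigma$, let $X(U,B)$ be the number of pairs in $U\times[D]$ that are
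mapped into $B$, and put $\mu=D|U||B|/|\Sigma|$. The expectation of $2^{X(U,B)}$ is
$(1+|B|/|\Sigma|)^{D|U|}\le2^{2\mu}$. By Markov's inequality, the bound
\begin{equation}
\label{edges}
X(U,B)\le2\mu+l|U|+3|\Sigma|
\end{equation}
fails with probability at most $2^{-l|U|-3|\Sigma|}$. The sum of these numbers over
all $U$ and $B$ is $(1+2^{-l})^{|I|}2^{-2|\Sigma|}\le e/4<1$. Hence some $\Phi$
satisfies (\ref{edges}) for all $U$ and $B$.

Apply (\ref{edges}) to $U=\{i\mid u(i)>t\}$ and integrate over
$0\le t\le\|u\|_\infty$. This gives
\[
\sum_{a\in B}\psi(a)\le\Big(\frac{2D|B|}{|\Sigma|}+l\Big)\|u\|_1
+3|\Sigma|\,\|u\|_\infty .
\]
Now let $B$ be the set where $\psi$ exceeds $2D\|u\|_1/|\Sigma|$.
\end{proof}

We also need polynomial hashing, a well-known variant of the universal hashing of
\cite{CW}.

\begin{lemma}
\label{hash}
Let $l\ge1$ be an integer, let $|I|\le2^l$, and let $\bF$ be a field with $Q$
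elements. There is a map $H:I\times\bF\to\bF^2$ such that, for every
$u:I\to[0,\infty)$, the function $\varphi(z)=\sum_{H(i,x)=z}u(i)$ satisfies
\[
\|\varphi\|_1=Q\|u\|_1,\qquad
\|\varphi\|_p^p\le Q\big(\|u\|_p^p+(l/Q)^{p-1}\|u\|_1^p\big).
\]
\end{lemma}

\begin{proof}
Choose distinct polynomials $h_i$, $i\in I$, of degree less than $l$ over $\bF$, and
put $H(i,x)=(x,h_i(x))$. The formula for $\|\varphi\|_1$ is clear. Two of the
polynomials agree at fewer than $l$ points. So, for fixed $i$, the mean of
$\varphi(H(i,x))$ over $x\in\bF$ is at most $u(i)+(l/Q)\|u\|_1$. The function
$t\mapsto t^{p-1}$ is increasing, concave and subadditive, whence
\[
\|\varphi\|_p^p=\sum_iu(i)\sum_x\varphi(H(i,x))^{p-1}
\le Q\sum_iu(i)\big(u(i)^{p-1}+(l/Q)^{p-1}\|u\|_1^{p-1}\big). \qedhere
\]
\end{proof}

\section{The amplification theorem}
\label{mainsec}

We keep the notation of Section \ref{prelim}. Let $M$ be a non-empty finite set,
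and let $f=(f_m)_{m\in M}$ be a finitely supported non-negative function on
$M\times\Omega$. For $N\ge1$ put
\[
[f]_N=N^{1/p}\|f\|_p+\delta N\|f\|_1 ,
\]
the norms being taken over $M\times\Omega$. Note that
\begin{equation}
\label{scale}
D^{1/p}[f]_N\le[f]_{DN},\qquad D\ge1 .
\end{equation}

\begin{definition}
An {\em encoder} for $M$ is a map $w:M\times Y\to T^*$, where $Y$ is a non-empty
finite set, called the set of {\em seeds}. Put
\[
w*f=\sum_{m\in M}\sum_{y\in Y}\pi(w(m,y))f_m .
\]
We say that $w$ has {\em loss at most} $\kappa$ if $\|w*f\|_p\le\kappa[f]_{|Y|}$ for
every expanding system and every $f$ as above.
\end{definition}

The {\em trivial} encoder has one seed and uses only the empty word. By H\"older's
inequality its loss is at most $|M|^{1/q}$.

Given $w$ and $f$, we shall write $I=M\times Y$ and $F=w*f$. We define $u$ on
$I\times\Omega$ by $u((m,y),\cdot)=\pi(w(m,y))f_m$. Then
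\begin{equation}
\label{basic}
F(\omega)=\|u(\cdot,\omega)\|_1,\qquad
\|u\|_p=|Y|^{1/p}\|f\|_p,\qquad
\|F\|_1=|Y|\,\|f\|_1 .
\end{equation}

\begin{lemma}
\label{step}
Let $w$ be an encoder for $M$ with loss at most $\kappa$, and let $l\ge1$ be an
integer with $|M\times Y|\le2^l$. Let $D$ and $(g_a)_{a\in\Sigma}$ be as in Lemma
\ref{letters}, and assume that
\begin{equation}
\label{room}
4l\,|\Sigma|^{1/q}\le D^{1/p}.
\end{equation}
Let $\Phi$ be as in Lemma \ref{sampler}. Then the encoder
\[
w'(m,(y,d))=g_{\Phi((m,y),d)}\,w(m,y),
\]
with seeds $Y\times[D]$, has loss at most $\kappa/2+2|\Sigma|$.
\end{lemma}

\begin{proof}
We have $w'*f=\sum_a\pi(g_a)\psi_a$, where $\psi_a=\sum_{\Phi(i,d)=a}u(i,\cdot)$. Put
$r_a=(\psi_a-2DF/|\Sigma|)_+$. The operators $\pi(g_a)$ are positive isometries, so
Lemma \ref{letters} gives
\[
\|w'*f\|_p\le\frac14D^{1/p}\|F\|_p+2\delta D\|F\|_1+\sum_a\|r_a\|_p .
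\]
By Lemma \ref{sampler}, at each $\omega\in\Omega$ we have
\[
\sum_ar_a(\omega)\le lF(\omega)+3|\Sigma|\,\|u(\cdot,\omega)\|_p .
\]
Using H\"older's inequality, the positivity of the $r_a$, and (\ref{room}), we get
\begin{align*}
\sum_a\|r_a\|_p
&\le|\Sigma|^{1/q}\Big(\sum_a\|r_a\|_p^p\Big)^{1/p}
\le|\Sigma|^{1/q}\Big\|\sum_ar_a\Big\|_p\\
&\le|\Sigma|^{1/q}\big(l\|F\|_p+3|\Sigma|\,\|u\|_p\big)
\le\frac14D^{1/p}\|F\|_p+|\Sigma|D^{1/p}\|u\|_p .
\end{align*}
Since $\|F\|_p\le\kappa[f]_{|Y|}$, it now follows from (\ref{basic}) and
(\ref{scale}) that
\begin{align*}
\|w'*f\|_p&\le\frac\kappa2D^{1/p}[f]_{|Y|}+|\Sigma|(D|Y|)^{1/p}\|f\|_p
+2\delta D|Y|\,\|f\|_1\\
&\le\Big(\frac\kappa2+2|\Sigma|\Big)[f]_{D|Y|}. \qedhere
\end{align*}
\end{proof}

Fix an integer $b$ such that $b(1/p-\alpha)>2$, where $\alpha$ is as in Lemma
\ref{letters}.

\begin{lemma}
\label{poly}
For all large $n$, a set $M$ with $2^n$ elements has an encoder with loss at most
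$n^{bq}$, with words of length $O(n\log n)$, and with
\[
|Y|=n^{bn},\qquad |M\times Y|\le2^{n^2}.
\]
\end{lemma}

\begin{proof}
Put $D=n^b$ and $l=n^2$. If $n$ is large, then (\ref{room}) holds by the choice of
$b$, and $2^nD^n\le2^l$. Starting from the trivial encoder, whose loss is at most
$2^n$, we can therefore apply Lemma \ref{step} $n$ times. The resulting encoder has
$D^n$ seeds, and its loss is at most
\[
1+4|\Sigma|\le5\cdot4^{-q}D^{q/p}\le D^q .
\]
Each step lengthens the words by $O(\log n)$.
\end{proof}

Condition (\ref{room}) forces $\Sigma$ to be chosen in terms of the number of words
already present, so Lemma \ref{step} alone does not give a bounded loss. The next
lemma passes the remaining loss on to an encoder for a much smaller set.

\begin{lemma}
\label{compose}
Let $w$ be an encoder for $M$ with loss at most $\kappa$, and let $l\ge1$ be an
integer with $|M\times Y|\le2^l$. Let $\bF$, $Q$ and $H$ be as in Lemma \ref{hash},
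and let $v$ be an encoder for $\bF^2$ with seeds $Y'$ and loss at most $\kappa'$.
Then the encoder
\[
w'(m,(y,x,y'))=v\big(H((m,y),x),y'\big)\,w(m,y),
\]
with seeds $Y\times\bF\times Y'$, has loss at most
$\kappa'\big(1+(l/Q)^{1/q}\kappa\big)$.
\end{lemma}

\begin{proof}
We have $w'*f=v*\varphi$, where $\varphi_z=\sum_{H(i,x)=z}u(i,\cdot)$ for
$z\in\bF^2$. Apply Lemma \ref{hash} at each $\omega\in\Omega$, sum over $\omega$, and
use (\ref{basic}). This yields $\|\varphi\|_1=Q|Y|\,\|f\|_1$ and
\[
\|\varphi\|_p\le(Q|Y|)^{1/p}\|f\|_p+(l/Q)^{1/q}Q^{1/p}\|F\|_p .
\]
Put $N=|Y|\,Q\,|Y'|$. By (\ref{scale}),
\[
[\varphi]_{|Y'|}\le[f]_N+(l/Q)^{1/q}(Q|Y'|)^{1/p}\kappa[f]_{|Y|}
\le\big(1+(l/Q)^{1/q}\kappa\big)[f]_N .
\]
Finally, $\|v*\varphi\|_p\le\kappa'[\varphi]_{|Y'|}$.
\end{proof}

We can now prove the counterpart of Proposition \ref{free}.

\begin{proposition}
\label{bounded}
There is a constant $K$ such that, for each $n\ge1$, a set with $2^n$ elements has an
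encoder $w_n$ with loss at most $K$. As $n\to\infty$, its words have length
$O(n\log n)$, and its set of seeds $Y_n$ satisfies
\[
\log|Y_n|=bn\log n+O\big((\log n)^2\big).
\]
\end{proposition}

\begin{proof}
Let $k(n)$ be the least positive integer with $2^{k(n)}\ge n^{2+q(bq+1)}$, and put
$n'=2k(n)$. Then $n'=O(\log n)$. Choose $n_0\ge1$ so that, for all $n>n_0$, Lemma
\ref{poly} applies and $n'\le n/2$.

For $n\le n_0$ let $w_n$ be trivial. For $n>n_0$ define $w_n$ by Lemma
\ref{compose}, with $w$ taken from Lemma \ref{poly} and with
\[
l=n^2,\qquad Q=2^{k(n)},\qquad v=w_{n'} .
\]
The choice of $k(n)$ gives $(l/Q)^{1/q}n^{bq}\le1/n$. So the bound on the loss is
multiplied by at most $1+1/n$ in passing from $w_{n'}$ to $w_n$. The sequence
$n,n',n'',\dots$ is at least halved at each step until it reaches $[1,n_0]$, and so
the reciprocals of its terms above $n_0$ have sum at most $2$. Hence we may take
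$K=e^22^{n_0}$.

For $n>n_0$ we have
\[
\log|Y_n|=bn\log n+k(n)+\log|Y_{n'}| .
\]
Summing along the same sequence gives $\log|Y_n|=O(n\log n)$. Inserting this bound,
with $n'$ in place of $n$, into the last term gives the stated formula. The lengths
of the words are summed in the same way.
\end{proof}

\begin{theorem}
\label{main}
Let $T$ be a finite alphabet, let $0<\rho<1$, and let $1<p<2$. There is a constant
$C$ with the following property. For every $N\ge1$ there are words $s_1,\dots,s_N$ of
length at most $C\log N$ such that
\[
\Big\|\sum_{i=1}^N\pi(s_i)f\Big\|_p
\le C\big(N^{1/p}\|f\|_p+N|\Omega|^{-1/q}\|f\|_1\big)
\]
for every expanding system $\Omega$ and every finitely supported function $f$ on
$\Omega$. The last term is zero when $\Omega$ is infinite.
\end{theorem}

\begin{proof}
We may assume that $f\ge0$. For $N$ below any fixed bound we can take all the words
to be empty, so assume that $N$ is large. Let $n$ be the largest integer with
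$|Y_n|\le N$. By Proposition \ref{bounded}, $n$ exists, it tends to infinity with
$N$, and $\log|Y_{n+1}|-\log|Y_n|=o(n)$. Hence
\[
N<|Y_{n+1}|\le2^n|Y_n| .
\]
The integer $j=\lceil N/|Y_n|\rceil$ therefore satisfies $j\le2^n$ and
$N\le j|Y_n|\le2N$.

Choose a subset $M_0$ with $j$ elements of the set encoded by $w_n$. Put $f_m=f$ for
$m\in M_0$, and $f_m=0$ otherwise. Then
\[
\Big\|\sum_{m\in M_0}\sum_{y\in Y_n}\pi(w_n(m,y))f\Big\|_p
\le K\big((2N)^{1/p}\|f\|_p+2N\delta\|f\|_1\big).
\]
All the summands are non-negative, so the bound still holds if we keep only $N$ of
them. The words have length $O(n\log n)$, which is $O(\log N)$ because $|Y_n|\le N$.
\end{proof}

\begin{corollary}
\label{groups}
Let $G$ be a non-amenable discrete group, and let $1<p<\infty$, $p\ne2$. There is a
constant $C$ such that, for every $N\ge1$, some set $S\subseteq G$ with $|S|=N$
satisfies
\[
\|\lambda_p(1_S)\|\le C\,N^{\max\{1/p,\,1/q\}} .
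\]
\end{corollary}

\begin{proof}
The adjoint of $\lambda_p(1_S)$ is $\lambda_q(1_{S^{-1}})$, so we may assume that
$p<2$. By Kesten's theorem \cite{Ke}, left translation makes $\Omega=G$ an expanding
system for some finite $T\subseteq G$ and some $\rho<1$. Let $C_0\ge1$ be a constant
as in Theorem \ref{main}, and apply that theorem with $L=\lceil C_0^qN\rceil$ in
place of $N$. Let $\nu(g)$ be the number of the $L$ words that represent $g\in G$.
Then
\[
\|\nu\|_p\le\|\lambda_p(\nu)\|\le C_0L^{1/p}.
\]
By H\"older's inequality, $L=\|\nu\|_1\le|\mathrm{supp}\,\nu|^{1/q}C_0L^{1/p}$, so
the support of $\nu$ has at least $N$ elements. Let $S$ consist of $N$ of them. Since
$1_S\le\nu$, we get $\|\lambda_p(1_S)\|\le C_0(2C_0^qN)^{1/p}$.
\end{proof}

\begin{corollary}
\label{vertex}
Given $T$ and $\rho$, there is $c>0$ with the following property. For every $N\ge1$
there is a set $S$ of at most $N$ words, of length $O(\log N)$, such that
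\[
|SA|\ge c\min\{N|A|,|\Omega|\}
\]
for every expanding system $\Omega$ and every finite $A\subseteq\Omega$.
\end{corollary}

\begin{proof}
Fix $p\in(1,2)$, and let $S$ consist of the words in Theorem \ref{main}. Assume that
$A\ne\emptyset$. The function $\sum_i\pi(s_i)1_A$ has support $SA$ and sum $N|A|$.
Hence
\[
N|A|\le|SA|^{1/q}\,C\big((N|A|)^{1/p}+N|A|\,|\Omega|^{-1/q}\big).
\]
Thus $|SA|^{-1/q}\le C\big((N|A|)^{-1/q}+|\Omega|^{-1/q}\big)$, and we may take
$c=(2C)^{-q}$.
\end{proof}

Since $S$ may be enlarged, and in view of F\o lner's criterion, Corollary
\ref{vertex} shows that an infinite group $G$ is non-amenable if and only if there
are $c>0$ and subsets $S$ of every finite size with $|SA|\ge c|S||A|$ for all finite
$A\subseteq G$. When $G$ is finitely generated and non-amenable, adding inverses and
generators gives arbitrarily large symmetric generating sets with this property.

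By \cite{KLN} and \cite{BGT}, the non-abelian finite simple groups form a family of
expanders with a bounded number of generators. Once the identity is included among
the generators, they are all expanding systems for one choice of $T$ and $\rho$. So
there is an absolute constant $c>0$ such that each of these groups $G$ has, for every
$N$, a set $S$ of at most $N$ elements with $|SA|\ge c\min\{N|A|,|G|\}$ for all
$A\subseteq G$.

\section{The Leinert condition}
\label{leinert}

In this section $1<p\le2$. For $S\subseteq G$, let $\Lambda_p(S)$ be the least
constant such that $\|\lambda_p(f)\|\le\Lambda_p(S)\|f\|_p$ for all finitely
supported $f$ that vanish off $S$. One calls $S$ a {\em Leinert set} if
$\Lambda_2(S)<\infty$.

Pisier \cite{Pi} studied the stronger condition in which $f$ has operator
coefficients. The group with finite Littlewood exponent constructed in \cite{GGMT} is
non-amenable and has no infinite set satisfying that stronger condition. To treat the
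scalar condition we use Golod's method \cite{Go}. Non-amenable groups which have, for
each $k$, a subgroup of finite index whose $k$-generated subgroups are all finite go
back to \cite{EGS}, and they would suffice to exclude infinite Leinert sets. We
include a construction with bounds.

\begin{lemma}
\label{golod}
Let $d\ge4$ be an integer, and put $k_m=\lfloor(d/2)^m/2\rfloor$ for $m\ge1$. There
is an infinite residually finite group $G$ with property (T) which has normal
subgroups $G_m$ of index at most $2^{9d^m}$, such that any $k_m$ elements of $G_m$
generate a finite group.
\end{lemma}

\begin{proof}
Let $\cA$ be the free unital associative algebra on $d$ generators over the field
with two elements. Let $\cA_{\ge m}$ be the span of the monomials of degree at least
$m$, and put $\tau=2/d$. Enumerate all pairs consisting of an integer $m\ge1$ and a
$k_m$-tuple of $3\times3$ matrices over $\cA_{\ge m}$.

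For the $j$-th pair, $j\ge1$, put $n=j+5$. Take as relations the non-zero homogeneous
components of the entries of all products of $n$ matrices from the tuple. There are
$9k_m^n$ entries, and each lies in $\cA_{\ge mn}$. So the sum of $\tau^{\deg r}$ over
these relations $r$ is at most
\[
9k_m^n\,\frac{\tau^{mn}}{1-\tau}\le18\cdot2^{-n}.
\]
Summing over $j$, we find that the set of all relations satisfies
\[
1-d\tau+\sum_r\tau^{\deg r}\le-1+\frac{18}{32}<0 .
\]
By the Golod--Shafarevich theorem (see \cite[Section 2]{Er}), this inequality implies
that the quotient $R$ of $\cA$ by the relations is infinite dimensional.

Let $G$ be the group generated by the elementary $3\times3$ matrices over $R$. It is
infinite. It has property (T), as this holds over every finitely generated unital
ring \cite{EJ}. Let $G_m$ be the kernel of reduction modulo the image of
$\cA_{\ge m}$. The quotient ring has dimension at most $d^m$, which gives the bound
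on the index. Since $R$ is graded, the groups $G_m$ have trivial intersection.

Any $k_m$ elements of $G_m$ have the form $1+a_i$, where $(a_i)$ is the image of one
of our tuples. All sufficiently long products of the $a_i$ vanish, so the ring that
they generate together with $1$ is finite. The group generated by the elements
$1+a_i$ is therefore finite.
\end{proof}

\begin{theorem}
\label{noleinert}
For every $\e\in(0,1)$ there are an infinite residually finite group $G$ with
property (T) and a constant $c>0$ such that
\[
\Lambda_p(S)\ge c(\log|S|)^{(1-\e)/q}
\]
for all non-empty finite $S\subseteq G$ and all $1<p\le2$. In particular, $G$ is
non-amenable and contains no infinite Leinert set.
\end{theorem}

\begin{proof}
Take $G$ from Lemma \ref{golod}, with $d$ so large that $d/2\ge d^{1-\e}$. Since
$\Lambda_p(S)\ge1$, we may assume that $|S|\ge2^{10d}$. Let $m$ be the largest integer
with $2^{10d^m}\le|S|$. Some coset $gG_m$ contains at least $2^{d^m}\ge k_m$ elements
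of $S$. Let $S_0$ consist of $k_m$ of them. Then $S_0\subseteq gL$ for a finite
subgroup $L$, and so $\lambda_p(1_{S_0})1_L=k_m1_{gL}$. It follows that
$\Lambda_p(S)\ge k_m^{1/q}$. Finally,
\[
k_m\ge\frac14(d/2)^m\ge\frac14\Big(\frac{\log|S|}{10d}\Big)^{1-\e}. \qedhere
\]
\end{proof}

\section{Further remarks}
\label{other}

The asymptotic entropy $h(\mu)=\lim_n\frac1n\mathrm H(\mu^{*n})$ of the uniform
measure $\mu$ on a set with $N$ elements is at most $\log N$. Equality holds when the
set freely generates a semigroup. A torsion group has no such sets, but if it is
non-amenable then the defect can be kept bounded.

\begin{proposition}
Let $G$ be non-amenable. There is a constant $C'$ such that, for every $N$, the
uniform measure $\mu$ on some set of $N$ elements of $G$ satisfies
$h(\mu)\ge\log N-C'$.
\end{proposition}

\begin{proof}
Take $S$ from Corollary \ref{groups}, for some $p<2$. Then
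$\|\mu^{*n}\|_p\le(CN^{-1/q})^n$. By Jensen's inequality, the Shannon entropy of a
probability measure $\nu$ satisfies $\mathrm H(\nu)\ge-q\log\|\nu\|_p$. Hence
$h(\mu)\ge\log N-q\log C$.
\end{proof}

\begin{remark}
The results on vertex expansion and entropy do not need Theorem \ref{jmrw}. Taking
all words of a suitable length gives the conclusion of that theorem with
$|\Sigma|\le C\e^{-\gamma}$, for some $\gamma$ depending on $T$ and $\rho$. Lemma
\ref{letters} then holds with $\alpha=\gamma/(2q)$, provided that $p<1+2/\gamma$, and
one value of $p$ is enough for those results.
\end{remark}

\begin{remark}
The hypothesis $p<2$ enters through the inequality $\alpha<1/p$, which has no
counterpart at $p=2$. We do not know whether Corollary \ref{groups} holds for $p=2$,
or whether its sets can be chosen symmetric. Nor do we know whether every
non-amenable group has, for each $\e>0$, arbitrarily large sets $S$ with
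$|SA|\ge(1-\e)|S||A|$ for all finite $A$.
\end{remark}

\end{document}
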